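\documentclass[reqno]{amsproc}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\M}{\operatorname{M}}

\begin{document}

\title{Volume growth and the coarse Menger conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a coarse version of Menger's theorem in which the radius of the separating balls is determined by volume growth. In a graph on $n$ vertices, any two sets are either joined by $k$ paths at mutual distance more than $c$, or separated by $k-1$ balls of radius $O_k(c\log n)$. This order is optimal. The coarse Menger conjecture holds for every class of graphs of subexponential growth, and it fails at every exponential growth rate. As applications, we find the optimal radius under polynomial and stretched exponential growth, and we obtain a linear bound in linearly connected doubling spaces.
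\end{abstract}

\maketitle

\section*{Contents}
1. Introduction

2. Sparse subgraphs

3. From sparse subgraphs to separated paths

4. Applications

References

\section{Introduction}

This paper concerns the effect of volume growth on the existence of many well-separated paths. By Menger's theorem \cite{Men}, two sets of vertices in a graph are either joined by $k$ disjoint paths or separated by $k-1$ vertices. Disjointness is not preserved by quasi-isometries. In large scale geometry one therefore asks for paths that are far apart, and allows balls in place of the separating vertices.

The \emph{coarse Menger conjecture} was posed by Georgakopoulos and Papasoglu \cite{GP} and by Albrechtsen, Huynh, Jacobs, Knappe and Wollan \cite{AHJKW}. It asserts that for all $k$ and $c$ there is an $\ell$ with the following property: two sets of vertices in any graph are either joined by $k$ paths at mutual distance more than $c$, or separated by $k-1$ balls of radius $\ell$. In its strongest form, $\ell$ is linear in $c$. Both papers prove the case $k=2$. Nguyen, Scott and Seymour \cite{NSS1} disproved the conjecture for $k\ge3$, even for graphs of maximum degree three. They later showed that it remains false if any bounded number of balls is allowed \cite{NSS2}.

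These counterexamples leave two problems: to find the classes of graphs for which the conjecture holds, and to find how large $\ell$ must be in general. We solve the first for classes defined by a bound on volume growth. For fixed $k$ and $c\ge 2$, we solve the second up to a constant factor in terms of the number of vertices.

Let us recall some related work. The closest is the theorem of Nguyen, Scott and Seymour \cite{NSS3} that the conjecture holds for graphs of bounded path-width. For bounded degree graphs and $c=1$, versions with a larger number of separating vertices appear in \cite{GKL,HNST}. In doubling metric spaces, the straightening of a single arc goes back to Tukia \cite{Tuk} and Mackay \cite{Mac1}. Mackay \cite{Mac2} constructs well-separated arcs when annuli are also linearly connected.

\subsection{Main results}

Graphs may be infinite or disconnected. We write $d$ for the graph distance, which may take the value $\infty$, and $B(x,\rho)$ for the closed ball. Set
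\[
V(\rho)=V_G(\rho)=\sup_x |B(x,\rho)|.
\]
Note that $V(a+b)\le V(a)V(b)$ for positive integers $a,b$. An \emph{$S$--$T$ path} is a finite path with one end in $S$ and the other in $T$. It may consist of a single vertex.

\begin{definition}[Coarse Menger property]
A graph satisfies $\M(k,c,\ell)$ if, for all sets of vertices $S$ and $T$, one of the following holds:
\begin{enumerate}[(i)]
\item there are $k$ $S$--$T$ paths at pairwise distance more than $c$;
\item there are at most $k-1$ balls of radius $\ell$ whose union meets every $S$--$T$ path.
\end{enumerate}
\end{definition}

The main theorem requires a volume bound at only one radius.

\begin{theorem}\label{t:main}
Let $k,c,R$ be positive integers, and let $G$ be a graph with
\begin{equation}\label{e:vol}
\log_2 V_G(R)\le \frac{R}{2^{13k}c}.
\end{equation}
Then $G$ satisfies $\M(k,c,25R)$.
\end{theorem}

For lower bounds we use subdivisions of the counterexample in \cite{NSS1}.

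\begin{theorem}\label{t:ex}
There is an absolute constant $C_0$ with the following property. For all integers $k\ge3$ and $m,t\ge1$, there is a graph of maximum degree three, with at most $6mt2^m+k$ vertices, such that
\begin{equation}\label{e:exvol}
V(\rho)\le C_0\,\rho\,2^{\min(m,\rho/t)}\qquad\text{for all }\rho\ge1,
\end{equation}
and such that $\M(k,2t,\ell)$ fails for every $\ell<mt/2$.
\end{theorem}

For a class of graphs, let $\ell(k,c)\le\infty$ be the least $\ell$ such that every graph in the class satisfies $\M(k,c,\ell)$.

\begin{corollary}\label{c:rates}
Fix $k\ge3$.
\begin{enumerate}[(a)]
\item For graphs with $V\le g$, where $\liminf_{\rho\to\infty}\rho^{-1}\log g(\rho)=0$, we have $\ell(k,c)<\infty$ for all $c$. In contrast, for each $a>1$ there are $K$ and $c$ such that $\ell(k,c)=\infty$ for graphs with $V(\rho)\le Ka^\rho$.
\item For graphs with at most $n\ge2$ vertices, $\ell(k,c)\le C_k\,c\log n$. If $c\ge2$, $n\ge c^2$ and $n$ is large enough in terms of $k$, then also $\ell(k,c)\ge C^{-1}c\log n$.
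\item For graphs with $V(\rho)\le K\rho^\alpha$, where $\alpha>1$ and $K$ is large enough, $\ell(k,c)\asymp c\log c$ as $c\to\infty$.
\item For graphs with $V(\rho)\le K\exp(\rho^\beta)$, where $0<\beta<1$ and $K$ is large enough, $\ell(k,c)\asymp c^{1/(1-\beta)}$ as $c\to\infty$.
\end{enumerate}
Here the volume bounds are assumed for $\rho\ge1$. The implicit constants in (c) and (d) depend on $k,K,\alpha,\beta$.
\end{corollary}

\begin{remark}
\begin{enumerate}
\item The number $k-1$ of balls is the conjectured one in all of these results. We have not tried to optimize the dependence of the radius on $k$. We prove no lower bound for $c=1$.
\item By (c), the linear form of the conjecture fails under every polynomial volume bound of degree greater than one. It does hold in linearly connected doubling spaces; see Theorem \ref{t:doubling}.
\end{enumerate}
\end{remark}

We add one path at a time, using a family of ``leaps'' that jump over every small cut. This scheme comes from \cite{AHJKW,NSS1,NSS3}. The idea that a long cascade of shortcuts must contain a large binary tree also appears in \cite{NSS3}.

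The new ingredient is the induction hypothesis. If one records only the distance between the paths, each step must leave room for a full cascade, which costs a factor of order $\log n$. We instead bound the number of strands of the path system at all scales at once. Lemma \ref{l:thick} produces such a bound by means of a potential function. Lemma \ref{l:low} shows that the bound keeps the cascade away from the existing paths. Each step then costs only an absolute constant.

\section{Sparse subgraphs}

For a subgraph $W$ of $G$, let $d_W$ be the distance within $W$. It is infinite between different components of $W$. A set of vertices is identified with the subgraph it induces. The symbol $\diam$ always refers to the distance $d$ in $G$.

\begin{definition}[Sparse subgraph]
A subgraph $W$ is \emph{$(r,A)$-sparse} if
\[
|Y|<2^{\diam(Y)/r}
\]
for every finite set $Y$ of at least two vertices of $W$ whose pairwise $d_W$-distances exceed $A$.
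\end{definition}

An $(r,A)$-sparse subgraph has the following two properties.
\begin{enumerate}
\item[(S1)] If $y,y'\in W$ and $d(y,y')\le r$, then $d_W(y,y')\le A$.
\item[(S2)] A set of diameter at most $\Delta$ whose pairwise $d_W$-distances exceed $A$ has at most $2^{\Delta/r}$ elements.
\end{enumerate}

The next lemma enlarges a set until it becomes sparse, and controls where the new vertices lie.

\begin{lemma}[Thickening]\label{l:thick}
Let $r,R$ be positive integers with $R\ge100r$, and let $G$ be locally finite. Let $\mathcal O$ be a finite indexed family of finite nonempty sets of vertices such that
\begin{enumerate}[(a)]
\item $d_O(y,y')\le R$ for all $O\in\mathcal O$ and $y,y'\in O$;
\item for each integer $i\ge1$, every ball of radius $iR$ meets at most $2^{iR/(100r)}$ members of $\mathcal O$.
\end{enumerate}
Then there is a finite $(r,2R)$-sparse set $U\supset\bigcup_{O\in\mathcal O}O$ such that
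\begin{equation}\label{e:pot}
\sum_{O:\ d_U(w,O)\le R/2}2^{-d_U(w,O)/(4r)}\ge\frac34\qquad\text{for all }w\in U.
\end{equation}
\end{lemma}

\begin{proof}
Let $Z=\bigcup_{O\in\mathcal O}O$. For $U\supset Z$ and $w\in U$, define
\[
\Phi_U(w)=\sum_{O\in\mathcal O}2^{-d_U(w,O)/(4r)}.
\]
Call $U$ \emph{admissible} if $\Phi_U\ge1$ on $U$. The set $Z$ is admissible.

Group the terms of $\Phi_U(w)$ according to $iR/2<d_U(w,O)\le(i+1)R/2$. By (b), those with $d_U(w,O)>R/2$ contribute at most
\[
\sum_{i\ge1}2^{iR/(100r)}\,2^{-iR/(8r)}\le\sum_{i\ge1}2^{-10i}<\frac14 .
\]
So every admissible set satisfies \eqref{e:pot}. In particular, it lies in the $R/2$-neighborhood of $Z$, which is finite. Let $U$ be a maximal admissible set.

Suppose that $U$ is not $(r,2R)$-sparse. Then there is a set $Y\subset U$ of $K\ge2$ vertices, with pairwise $d_U$-distances greater than $2R$, such that
\[
\diam Y\le\Delta:=r\log_2K .
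\]
For $y\in Y$, let $\mathcal O_y=\{O: d_U(y,O)\le R/2\}$. These families are nonempty by \eqref{e:pot} and pairwise disjoint by (a).

Fix $y_1\in Y$. At least $K$ members of $\mathcal O$ meet $B(y_1,\Delta+R/2)$. If $\Delta>2R$, then (b) with $i=\lceil\Delta/R+1/2\rceil\le2\Delta/R$ gives $K\le K^{1/50}$, which is impossible. Hence $\Delta\le2R$.

Obtain $U'$ from $U$ by adding a geodesic of $G$ from $y_1$ to each other vertex of $Y$. These geodesics have length at most $2R$, so they are not contained in $U$. Thus $U'\ne U$. On $U$ we have $\Phi_{U'}\ge\Phi_U\ge1$. If $w\in U'\setminus U$, then $d_{U'}(w,y)\le2\Delta$ for all $y\in Y$. Therefore
\[
\Phi_{U'}(w)\ge 2^{-2\Delta/(4r)}\sum_{y\in Y}\sum_{O\in\mathcal O_y}2^{-d_U(y,O)/(4r)}
\ge K^{-1/2}\cdot\frac{3K}{4}\ge\frac{3\sqrt2}{4}>1 .
\]
So $U'$ is admissible, contrary to the maximality of $U$.
\end{proof}

\section{From sparse subgraphs to separated paths}

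We say that $S$ and $T$ are \emph{$R$-pendant} if they are disjoint and each vertex of $S\cup T$ is the free end of its own pendant path of length $R+1$. The following proposition is the induction step.

\begin{proposition}\label{p:step}
Let $r,R,A$ be positive integers, and put $h=160r$ and $s=4h$. Assume that
\[
2\le V(R)\le2^{R/s},\qquad A\ge2R,
\]
and that $S$ and $T$ are $R$-pendant. Let $P$ be the union of $j\ge0$ disjoint $S$--$T$ paths, and suppose that $P$ is $(s,A)$-sparse. Then one of the following holds:
\begin{enumerate}[(i)]
\item there are $j+1$ disjoint $S$--$T$ paths whose union is $(r/2,A+3h)$-sparse;
\item there are $j$ balls of radius $R+8A$ whose union meets every $S$--$T$ path.
\end{enumerate}
\end{proposition}

Until the end of its proof, we assume the hypotheses of the proposition and that (ii) fails. The volume assumption gives $R\ge s=4h$.

Let $P_1,\dots,P_j$ be the given paths. Number the vertices of $P_i$ by \emph{positions} $0,\dots,n_i$, starting from $S$. The \emph{height} of a vertex is $\hgt(v)=d(v,P)$, which is infinite if $j=0$. Call $v$ \emph{near} if $\hgt(v)\le R$, and \emph{far} otherwise. For each near vertex fix a shortest path to $P$, and call its end on $P$ the \emph{foot} of the vertex. Since $S$ and $T$ are $R$-pendant, each vertex of $S\cup T$ is either far or an end of some $P_i$.

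\begin{definition}[Leaps and cuts]
A \emph{leap} is an oriented path with at least one edge such that all its vertices have height at least $h$, its interior vertices are far, its first vertex is near or in $S$, and its last vertex is near or in $T$. It \emph{departs} from the foot of its first vertex if that vertex is near, and from $S$ otherwise. In the same way, it \emph{lands} at the foot of its last vertex or in $T$.

A \emph{cut} is a tuple $x=(x_1,\dots,x_j)$ of positions, one on each path. A leap \emph{jumps $x$ with margins $(a,b)$} if it departs from $S$ or from a position less than $x_i-a$ on some $P_i$, and it lands in $T$ or at a position greater than $x_{i'}+b$ on some $P_{i'}$.
\end{definition}

\begin{lemma}\label{l:leaps}
There is a finite family $\mathcal L$ of leaps such that every cut is jumped with margins $(4A,4A)$ by a member of $\mathcal L$. Moreover, the departure feet of distinct members are at $d_P$-distance greater than $4A$, and so are their landing feet.
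\end{lemma}

\begin{proof}
We first show that every cut $x$ is jumped with margins $(8A,8A)$. Since (ii) fails, some $S$--$T$ path $Q$ avoids the balls of radius $R+8A$ around the vertices of the cut. If a near vertex of $Q$ has its foot on $P_i$, the position of that foot is less than $x_i-8A$ or greater than $x_i+8A$. Label the vertex \emph{left} or \emph{right} accordingly. If the first vertex of $Q$ is far, label it left. If the last vertex is far, label it right. In all cases $Q$ starts with a left vertex and ends with a right vertex.

Choose a subpath $L$ from a left vertex $u$ to a right vertex $v$ with no labeled interior vertex. If $L$ has a far vertex, then each near end of $L$ has a far neighbor, and so has height $R\ge h$. Otherwise $L$ is a single edge, and the feet of $u$ and $v$ are at $d_P$-distance greater than $A$. Then (S1) gives $\hgt(u)+\hgt(v)+1>s=4h$, so both heights are at least $h$. Thus $L$ is a leap with the required margins.

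We now select leaps greedily, starting from the cut $(0,\dots,0)$. Choose a leap that jumps the current cut $x$ with margins $(8A,8A)$, and stop if it lands in $T$. If it lands at position $y>x_i+8A$ on $P_i$, replace $x_i$ by $y-4A$ and repeat. The process stops because the cuts increase. Successive landing positions on the same path differ by more than $4A$.

Given any cut $z$, consider the last cut $x$ in the process with $x\le z$ coordinatewise. The leap chosen for $x$ either lands in $T$, or lands on some $P_i$ at a position $y$ with $y-4A>z_i$. So it jumps $z$ with margins $(8A,4A)$.

Repeat the process backwards from $(n_1,\dots,n_j)$, using only the leaps already selected. Choose one that jumps the current cut $x$ with margins $(8A,4A)$, and stop if it departs from $S$. If it departs from position $y<x_i-8A$ on $P_i$, replace $x_i$ by $y+4A$. By the same argument, the resulting subfamily jumps every cut with margins $(4A,4A)$, and its departure feet are separated as required.
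\end{proof}

Each near end of a leap in $\mathcal L$ has a fixed shortest path to $P$, which we call a \emph{stem}. Stems are indexed by the ends of leaps, even when two of them coincide as paths. By Lemma \ref{l:leaps},
\begin{equation}\label{e:three}
\text{among any three stems, two have feet at $d_P$-distance greater than $4A$.}
\end{equation}
The vertex $\kappa_\sigma$ of height $h$ on a stem $\sigma$ is its \emph{knee}. It divides $\sigma$ into an \emph{upper part} and a \emph{lower part}, both containing the knee.

Two distinct stems are \emph{partners} if their knees are within distance $h$. Their feet are then within distance $3h\le s$, and so within $d_P$-distance $A$ by (S1). By \eqref{e:three}, each stem has at most one partner. Join the knees of each pair of partners by a geodesic, called a \emph{bridge}. Every vertex of a bridge has height at least $h/2$.

Let $O_\sigma$ consist of the upper part of $\sigma$ and its bridge, if there is one. Let $\mathcal O$ consist of the sets $O_\sigma$, together with one singleton for each far vertex that lies on a leap of $\mathcal L$.

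We check the hypotheses of Lemma \ref{l:thick}. The intrinsic diameter of $O_\sigma$ is at most $(R-h)+h=R$. Every vertex of $O_\sigma$ is within $R$ of the foot of $\sigma$, and no vertex is the foot of three stems. So the number of members of $\mathcal O$ that meet a ball of radius $iR$ is at most
\[
3V((i+1)R)\le V(R)^{4i}\le2^{iR/(160r)}.
\]
Let $U$ be the set given by Lemma \ref{l:thick}. Each leap in $\mathcal L$ lies, together with the upper parts of its stems, in a single component of $U$.

The following lemma is where we use the sparseness of $P$ at all scales.

\begin{lemma}\label{l:low}
\begin{enumerate}[(a)]
\item Every vertex of $U$ has height greater than $r$.
\item If $w\in U$ is within distance $r$ of the lower part of a stem $\tau$, then $d_U(w,\kappa_\tau)\le2h$.
\end{enumerate}
\end{lemma}

\begin{proof}
We claim that if $w\in U$ and $\hgt(w)\le2h$, then
\begin{equation}\label{e:close}
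d_U(w,O_\sigma)\le h/8\qquad\text{for some stem }\sigma .
\end{equation}
Suppose not. Far vertices are at distance more than $R-2h\ge R/2$ from $w$. So only the sets $O_\sigma$ contribute to \eqref{e:pot}. For $i\ge1$, let $N_i$ be the number of stems with
\[
ih/8<d_U(w,O_\sigma)\le(i+1)h/8 .
\]
For such a stem, choose $z\in O_\sigma$ with $d(w,z)\le ih/4$. The distance from $z$ to the foot of $\sigma$ is at most $\max(\hgt(z),2h)\le2h+ih/4$. Hence the foot lies in $B(w,3ih)$. Applying (S2) for $P$ separately to the departure feet and to the landing feet gives
\[
N_i\le2\cdot2^{6ih/s}\le2^{3i}.
\]
Since $h/(32r)=5$, the sum in \eqref{e:pot} is at most $\sum_{i\ge1}2^{3i}2^{-5i}=1/3$. This contradiction proves \eqref{e:close}.

Part (a) follows, because every vertex of $O_\sigma$ has height at least $h/2$, and $h/2-h/8>r$.

For (b), let $y$ be a vertex in the lower part of $\tau$ with $d(w,y)\le r$. Then $\hgt(w)\le 2h$. By \eqref{e:close}, there are $\sigma$ and $z\in O_\sigma$ with $d_U(w,z)\le h/8$. Thus $d(z,y)\le h/4$.

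If $z$ lies in the upper part of $\sigma$, then
\[
d(z,\kappa_\sigma)+d(y,\kappa_\tau)=\hgt(z)-\hgt(y)\le h/4 .
\]
So the two knees are within distance $h/2$, and $\sigma$ is either $\tau$ or its partner. Hence $d_U(w,\kappa_\tau)\le h/8+h/4+h$.

Otherwise $z$ lies on the bridge between $\sigma$ and its partner $\sigma'$. The feet of $\sigma$ and $\tau$ are within distance $2h+h/4+h\le s$, and so within $d_P$-distance $A$. By \eqref{e:three}, $\tau$ is $\sigma$ or $\sigma'$. Hence $d_U(w,\kappa_\tau)\le h/8+h$.
\end{proof}

\noindent\emph{Proof of Proposition \ref{p:step}.}
On each $P_i$, mark the two ends and the feet of the stems. Group consecutive marked vertices when their positions differ by at most $A$. Call the subpath spanned by a maximal group a \emph{station}. By \eqref{e:three}, a station contains the feet of at most two stems, so it has length at most $3A$. Consecutive stations are joined by a \emph{segment} of $P_i$ of length greater than $A$.

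Form a finite graph $H$ whose nodes are the stations and the components of $U$. Each segment gives an edge between two stations. The lower part of each stem gives an edge from the station containing its foot to the component containing its knee. Let $S_H$ and $T_H$ be the sets of nodes that meet $S$ and $T$, respectively.

Suppose that at most $j$ nodes separate $S_H$ from $T_H$. They must consist of exactly one station on each $P_i$. Choose a position $x_i$ in each of these stations, and a leap in $\mathcal L$ that jumps $x$ with margins $(4A,4A)$. This leap departs from $S$ or from a station before a deleted one. It lands in $T$ or at a station after a deleted one. The component of $U$ containing it therefore gives an $S_H$--$T_H$ path that avoids the deleted nodes, a contradiction.

By Menger's theorem, $H$ has $j+1$ disjoint $S_H$--$T_H$ paths. For $1\le a\le j+1$, let $W_a$ be the subgraph of $G$ formed by the stations, components, segments and lower parts that make up the $a$th path. It is connected and meets both $S$ and $T$. Let $W_a^0$ be the union of its stations and segments. We have
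\begin{equation}\label{e:onP}
p\in W_a^0,\quad p'\in W_b^0,\quad d_P(p,p')\le A
\quad\Longrightarrow\quad a=b\ \text{ and }\ d_{W_a}(p,p')\le A .
\end{equation}
Indeed, the subpath of $P$ from $p$ to $p'$ contains no whole segment. If it meets no station, it lies inside a segment used by both paths of $H$. Otherwise it meets exactly one station, and each of $p,p'$ lies in that station or in an adjacent segment used by its own path. Then the station belongs to both paths of $H$. In either case \eqref{e:onP} follows.

Call a vertex of $W_a$ \emph{high} if it lies in a component of $U$ belonging to the $a$th path, and \emph{low} otherwise. For each low vertex $y$, choose $\bar y\in W_a^0$ with $d_{W_a}(y,\bar y)\le h$. Put $A'=A+3h$. We claim that
\begin{equation}\label{e:sep}
y\in W_a,\quad y'\in W_b,\quad d(y,y')\le r
\quad\Longrightarrow\quad a=b\ \text{ and }\ d_{W_a}(y,y')\le A' .
\end{equation}
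There are three cases.
\begin{itemize}
\item If both vertices are high, then $d_U(y,y')\le2R\le A$ by (S1) for $U$. So they lie in the same component of $U$.
\item If both are low, then $d(\bar y,\bar y')\le2h+r\le s$. The claim follows from (S1) for $P$ and \eqref{e:onP}.
\item Suppose that $y$ is high and $y'$ is low. By Lemma \ref{l:low}(a), $y'\notin P$. So $y'$ lies on the lower part of a stem $\tau$ used by $W_b$. By Lemma \ref{l:low}(b), $d_U(y,\kappa_\tau)\le2h$. The component of $U$ containing $\kappa_\tau$ belongs to the $b$th path, so $a=b$ and $d_{W_a}(y,y')\le3h$.
\end{itemize}
In particular, the subgraphs $W_a$ are disjoint. Let $W$ be their union.

Let $Y$ be a set of at least two vertices of $W$ with pairwise $d_W$-distances greater than $A'$, and let $\Delta=\diam Y$. By \eqref{e:sep}, $\Delta>r$. The high vertices of $Y$ have pairwise $d_U$-distances greater than $2R$, so by (S2) there are at most $2^{\Delta/r}$ of them. For the low vertices $y\in Y$, the vertices $\bar y$ have pairwise $d_P$-distances greater than $A$, by \eqref{e:onP}. So the number of low vertices is at most
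\[
2^{(\Delta+2h)/s}=2^{\Delta/s+1/2}\le2^{\Delta/r}.
\]
Hence $|Y|\le2^{1+\Delta/r}<2^{2\Delta/r}$, and $W$ is $(r/2,A')$-sparse.

Finally, take a shortest $S$--$T$ path in each $W_a$. Distances along these paths agree with $d_W$. So their union is also $(r/2,A')$-sparse. \qed

\medskip
The main theorem follows by iteration.

\noindent\emph{Proof of Theorem \ref{t:main}.}
Suppose first that $V_G(R)\le R$. Then every ball of radius $R$ is a whole component of $G$. Either $k$ components meet both $S$ and $T$, or at most $k-1$ balls cover all such components. So we may assume that $V_G(R)\ge R+1$.

Attach a pendant path of length $R+1$ to each vertex of $S$, and another to each vertex of $T$. Call the new graph $G'$, and the two sets of free ends $S'$ and $T'$. Collapsing the pendant paths defines a $1$-Lipschitz map from $G'$ to $G$. Hence
\[
V_{G'}(R)\le(2R+3)V_G(R)\le V_G(R)^4 .
\]
Put $s_j=1280^{k-j}c$ for $0\le j\le k$. Since $4\cdot1280^k\le2^{13k}$, assumption \eqref{e:vol} gives $2\le V_{G'}(R)\le2^{R/s_0}$. In particular, $R\ge s_0$. Define $A_0=2R$ and $A_{j+1}=A_j+3s_j/4$. Then $A_j\le2R+s_0\le3R$ for all $j\le k$.

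The empty graph is $(s_0,A_0)$-sparse. Given $j<k$ disjoint $S'$--$T'$ paths whose union is $(s_j,A_j)$-sparse, apply Proposition \ref{p:step} in $G'$ with $r=s_j/640=2s_{j+1}$. Either we obtain $j+1$ paths whose union is $(s_{j+1},A_{j+1})$-sparse, or $j$ balls of radius $R+8A_j\le25R$ meet every $S'$--$T'$ path.

If the second outcome ever occurs, map the centers of the balls to $G$. The balls of radius $25R$ around their images meet every $S$--$T$ path. Otherwise we reach $k$ paths, which are at pairwise distance greater than $s_k=c$ by (S1). Deleting their pendant parts gives the required paths in $G$. \qed

\section{Applications}

We begin with the examples. The underlying graph is that of Nguyen, Scott and Seymour \cite{NSS1}. We include a proof because we need explicit edge lengths and volume bounds.

\medskip
\noindent\emph{Proof of Theorem \ref{t:ex}.}
It suffices to treat $k=3$, since we can add $k-3$ isolated vertices that lie in $S\cap T$. Let $N=2^m$. Take a complete binary tree of depth $m$, with root $o$ and leaves $v_1,\dots,v_N$ from left to right. Add vertices $x_i,y_i$ for $0\le i\le N$, and the edges
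\[
x_iy_i\quad(0\le i\le N),\qquad y_{i-1}v_i,\quad v_ix_i,\quad x_{i-1}y_i\quad(1\le i\le N).
\]
Replace each tree edge by a path of length $t$, and each other edge by a path of length $mt$. Let $S=\{o,x_0,y_0\}$ and $T=\{o,x_N,y_N\}$.

The graph has maximum degree three and at most $6mt2^m$ vertices. A ball of radius $\rho\ge1$ meets $O(2^{\min(m,\rho/t)})$ subdivided edges, and contains $O(\rho)$ vertices of each. This proves \eqref{e:exvol}.

Suppose that two balls of radius $\ell<mt/2$ meet every $S$--$T$ path. One of them contains $o$. It therefore lies in the tree and contains no leaf. The other must meet the path $y_0x_0y_1x_1\cdots y_Nx_N$, so it is disjoint from the tree. Consider the two disjoint $S$--$T$ paths
\[
y_0v_1x_1y_2v_3x_3\cdots\qquad\text{and}\qquad x_0y_1v_2x_2y_3\cdots .
\]
The first ball misses both. Any path between them that avoids the tree traverses some edge $x_iy_i$, which has length $mt$. So the second ball misses at least one of them, a contradiction.

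Now suppose that there are three $S$--$T$ paths at pairwise distance greater than $2t$. Each contains exactly one vertex of $S$ and one of $T$, so one of them is $\{o\}$. Call the other two $Q$ and $Q'$. For a tree vertex $v$ with leaves $v_{a+1},\dots,v_b$ below it, call $y_av_{a+1}$ and $x_ay_{a+1}$ its \emph{left edges}, and $v_bx_b$ and $x_{b-1}y_b$ its \emph{right edges}. We prove two statements by induction on the size of the subtree below $v$.
\begin{itemize}
\item If $Q$ and $Q'$ each use one left edge of $v$, then the path using $y_av_{a+1}$ contains $v$.
\item If $Q$ and $Q'$ each use one right edge of $v$, then the path using $v_bx_b$ contains $v$.
\end{itemize}
Both are clear for a leaf. By symmetry, it suffices to carry out the induction step for the first.

Let $u,u'$ be the left and right children of $v$, and let $v_e$ be the last leaf below $u$. Say that $Q$ uses $y_av_{a+1}$. Then $u\in Q$ by induction. Suppose that $v\notin Q$, so that neither path uses $uv$. Then $Q$ and $Q'$ each use one right edge of $u$. This is immediate if $u$ is a leaf. Otherwise, consider the subtree below $u$ together with the vertices $x_i,y_i$ for $a<i<e$. Each path uses an even number of the edges leaving this set, and these edges are $uv$ and the left and right edges of $u$.

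By induction, the path using $v_ex_e$ contains $u$, so it is $Q$. Hence $x_e\in Q$ and $y_e\in Q'$. The paths must continue along $x_ey_{e+1}$ and $y_ev_{e+1}$, respectively. By induction, $u'\in Q'$. But $d(u,u')\le2t$, a contradiction. This completes the induction.

The paths $Q$ and $Q'$ start at $x_0$ and $y_0$, so each uses one left edge of $o$. Thus one of them contains $o$, which is impossible. \qed

\medskip
\noindent\emph{Proof of Corollary \ref{c:rates}.}
For the upper bounds, apply Theorem \ref{t:main}. In (a), a radius satisfying \eqref{e:vol} exists by hypothesis. In (b), take $R=\lceil2^{13k}c\log_2n\rceil$. In (c) and (d), take $R$ to be a large multiple of $c\log c$ and of $c^{1/(1-\beta)}$, respectively.

For the lower bounds, apply Theorem \ref{t:ex}. In (a), fix $t$ with $2^{1/t}<a$, put $c=2t$, and let $m\to\infty$. In the other cases put $t=\lfloor c/2\rfloor$.
\begin{itemize}
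\item In (b), take $m=\lfloor\frac14\log_2n\rfloor$. The example has at most $n$ vertices when $n\ge c^2$ is large.
\item In (c), take $m=\lfloor(\alpha-1)\log_2t\rfloor$. Considering $\rho\le t$ and $\rho>t$ separately, we obtain $V(\rho)\le2C_0\rho^\alpha$ from \eqref{e:exvol}.
\item In (d), take $m=\lfloor t^{\beta/(1-\beta)}\rfloor$. Then $\min(m,\rho/t)\le\rho^\beta$, so $V(\rho)\le C_0\rho\,2^{\rho^\beta}\le K\exp(\rho^\beta)$ for large $K$.
\end{itemize}
In each case $\ell(k,c)\ge mt/2$, which has the asserted order. \qed

\medskip
We turn to metric spaces.

\begin{definition}[Doubling and linearly connected spaces]
A metric space is \emph{$D$-doubling} if every ball is covered by $D$ balls of half the radius. It is \emph{$\lambda$-linearly connected} if any two points $x,y$ are joined by a curve of diameter at most $\lambda d(x,y)$.
\end{definition}

For these spaces the conjecture holds in its linear form.

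\begin{theorem}\label{t:doubling}
Let $X$ be $D$-doubling and $\lambda$-linearly connected. For each $k$ there is $C=C(k,D,\lambda)$ such that, for all $S,T\subset X$ and $r>0$, either $k$ curves from $S$ to $T$ are at pairwise distance at least $r$, or at most $k-1$ balls of radius $Cr$ together meet every curve from $S$ to $T$.
\end{theorem}

\begin{proof}
Let $G$ be the graph on a maximal $r$-separated subset of $X$ in which two points are adjacent if their distance is at most $3r$. By doubling, $V_G(\rho)\le K\rho^\alpha$ for $\rho\ge1$, where $K$ and $\alpha$ depend only on $D$.

The vertices within distance $r$ of a curve induce a connected subgraph of $G$. Their number is bounded in terms of $D$ and the ratio of the diameter of the curve to $r$. So linear connectivity gives an integer $c=c(D,\lambda)$ such that any two vertices at distance at most $(6\lambda+1)r$ in $X$ are at distance at most $c$ in $G$. Choose $R=R(k,D,\lambda)$ satisfying \eqref{e:vol}. Let $S'$ and $T'$ be the sets of vertices at distance less than $r$ from $S$ and $T$, and apply Theorem \ref{t:main} to them.

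If we obtain $k$ paths, their vertex sets are at pairwise distance greater than $(6\lambda+1)r$ in $X$. By linear connectivity, each path gives a curve from $S$ to $T$ within distance $3\lambda r$ of its vertex set. These curves are at pairwise distance at least $r$.

Otherwise, at most $k-1$ balls of radius $25R$ in $G$ meet every $S'$--$T'$ path. Every curve from $S$ to $T$ has such a path within distance $r$ of it. So the curve meets one of the balls of radius $(75R+2)r$ in $X$ with the same centers.
\end{proof}

\begin{remark}
Theorem \ref{t:doubling} needs neither a geodesic metric nor connected annuli. For example, it applies to complete metric measure Dirichlet spaces that satisfy volume doubling, a Poincar\'e inequality and the matching upper bound on capacity. In such a space any two points $x,y$ are joined by a curve in a ball of radius $Cd(x,y)$ around $x$, by \cite[Corollary 3.4]{JM}.
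\end{remark}

\end{document}
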